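\documentclass[11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,booktabs,tikz}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\newcommand{\Ag}{\mathrm{Ag}}
\newcommand{\AP}{\mathrm{AP}}
\newcommand{\Ac}{\mathrm{Ac}}
\newcommand{\St}{\mathrm{St}}

\title[Nash Equilibrium and Bisimulation Invariance: A Short Proof]
{Nash Equilibrium and Bisimulation Invariance:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bisimilar concurrent systems satisfy the same temporal formulae, yet the
games played on them need not have the same equilibria. Gutierrez,
Harrenstein, Perelli, and Wooldridge showed that, when strategies map
sequences of states to actions, even the existence of a Nash equilibrium can
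be lost on passing to a bisimilar system. Their main theorem states that this
cannot happen with two players whose goals satisfy a closure condition. We
give a short, self-contained proof of that theorem. The original recursive
construction and its case analysis are replaced by one choice for each
player: a maximal tree of pairwise distinguishable computations. Nothing is
assumed about the number of states or actions. The same argument shows that
equilibrium computations are preserved without the closure condition, as long
as the goals depend only on the states visited. We also give smaller
counter-examples for the negative results.
\end{abstract}

\maketitle

\section{Introduction}

\emph{Bisimilarity} is the usual criterion for deciding that two concurrent
systems behave alike~\cite{HM85}. A verification tool that merges bisimilar
states relies on the property under test being blind to the change. For the
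familiar temporal logics this is safe. If the components of a system pursue
goals of their own, however, the system is better regarded as a game, and the
behaviours of interest are those sustained by a \emph{Nash equilibrium}.
Strategies in such games are commonly \emph{run-based}: they choose an action
in view of the states visited so far~\cite{AHK02}. Merging states takes
information away from such strategies, and so one has to ask:
\begin{center}
\emph{When does a run-based equilibrium survive the passage to a bisimilar
system?}
\end{center}

Gutierrez, Harrenstein, Perelli, and Wooldridge~\cite{GHPW17,GHPW19} showed
that with three players it need not survive. The theorem they single out as
their main result~\cite[Theorem~5.9]{GHPW19} says that with two players it
does. More precisely, let $M$ and $M'$ be bisimilar, and suppose that both
goals satisfy a condition called $K_{M,M'}$-closedness. Then each run-based
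equilibrium on $M$ gives rise to a single profile that has the same outcome
and is a run-based equilibrium on both $M$ and $M'$. Their proof defines this
profile by a recursion with six clauses. Separate inductions show that the
profile is run-based in both structures and that it keeps the outcome. A
second definition with six clauses, and another induction by cases, translate
deviations from the new profile into deviations from the old one.

In this paper we prove the theorem without either construction. Among the
finite computations that a player's strategy allows, we take a maximal
prefix-closed set that contains the equilibrium path and in which no two
members look alike. The player then treats each computation as the member of
this set that it resembles. The new strategy has the required type and keeps
the outcome by definition, and maximality shows in a few lines that it offers
the opponent nothing new. This is the content of Lemma~\ref{lem:thin} and
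Theorem~\ref{thm:uniform}. Apart from three routine lemmas, all proved below,
they use only Zorn's lemma.

The argument does not depend on what ``look alike'' means, beyond two simple
conditions. One reading gives the main theorem of~\cite{GHPW19}, a second
gives its companion for trace-based goals~\cite[Theorem~5.12]{GHPW19}, and a
third shows that equilibrium computations are preserved even without
$K_{M,M'}$-closedness (Theorem~\ref{thm:main}). Along the way we recover the
other entries of the summary table of~\cite{GHPW19}; see
Table~\ref{tab:summary}. Earlier work and the ideas we borrow are discussed
in Section~\ref{sec:conc}.

\subsection{A Motivating Example}\label{sec:example}

The following reduced version of the example in~\cite{GHPW19} shows what can
go wrong. In every round, players $1$, $2$, and $3$ choose bits $x$, $y$, and
$z$, respectively. The structure $M_1$ in Figure~\ref{fig:example} starts
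in~$s$. It moves to $w_3$ if $x+y+z$ is even, and to $u$ otherwise. From $u$
it moves to $w_{1+z}$. Each $w_i$ is a sink and is the only state at which
the proposition $p_i$ holds. The goal of player~$i$ is $\mathbf{F}p_i$, that
is, to reach~$w_i$. The structure $M_0$ is the same, except that $u$ is split
into two copies $u_0$ and $u_1$, and an odd sum at $s$ leads to~$u_x$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[>=latex,font=\footnotesize,
  st/.style={circle,draw,minimum size=7mm,inner sep=0pt}]
\node at (0,1.3) {$M_0$};
\node[st] (s) at (0,0) {$s$};
\node[st] (u0) at (3,1.3) {$u_0$};
\node[st] (u1) at (3,0) {$u_1$};
\node[st] (w3) at (3,-1.3) {$w_3$};
\node[st] (w1) at (5.2,1.3) {$w_1$};
\node[st] (w2) at (5.2,0) {$w_2$};
\draw[->] (-.8,0) -- (s);
\draw[->] (s) -- node[above,sloped] {odd, $x=0$} (u0);
\draw[->] (s) -- node[above,pos=.62] {odd, $x=1$} (u1);
\draw[->] (s) -- node[below,sloped] {even} (w3);
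\draw[->] (u0) -- node[above] {$z=0$} (w1);
\draw[->] (u1) -- node[below] {$z=1$} (w2);
\draw[->] (u0) -- (w2);
\draw[->] (u1) -- (w1);
\begin{scope}[xshift=7.6cm]
\node at (0,1.3) {$M_1$};
\node[st] (t) at (0,0) {$s$};
\node[st] (u) at (2.2,.65) {$u$};
\node[st] (v3) at (2.2,-1.3) {$w_3$};
\node[st] (v1) at (4.4,1.3) {$w_1$};
\node[st] (v2) at (4.4,0) {$w_2$};
\draw[->] (-.8,0) -- (t);
\draw[->] (t) -- node[above,sloped] {odd} (u);
\draw[->] (t) -- node[below,sloped] {even} (v3);
\draw[->] (u) -- node[above,sloped] {$z=0$} (v1);
\draw[->] (u) -- node[below,sloped] {$z=1$} (v2);
\end{scope}
\end{tikzpicture}
\caption{Two bisimilar structures. Edges into $w_1$ are taken when $z=0$, and
edges into $w_2$ when $z=1$. The loops at the sinks are omitted.}
\label{fig:example}
\end{figure}

Suppose that everybody is to play $0$ at $s$, so that player~$3$ wins. If one
of the others deviates, then in $M_0$ player~$3$ sees who it was and can hand
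the victory to his rival. In $M_1$ she cannot, and no equilibrium exists
(Theorem~\ref{thm:three}). With two players the culprit is never in doubt,
which suggests that the problem should disappear. What remains to be handled
is that a player may not know \emph{which actions} the culprit took.

\section{Preliminaries}

We work in the model of~\cite{GHPW19}, which we recall here and in
Section~\ref{sec:games}. The empty sequence is $\epsilon$, the length of a
sequence $x$ is $|x|$, and its prefix of length $k$ is $x|_k$.

\subsection*{Concurrent Game Structures}

A \emph{concurrent game structure} $M=(\Ag,\AP,\Ac,\St,s^0,\lambda,\delta)$
has players $\Ag=\{1,\dots,n\}$, propositions $\AP$, actions $\Ac$, states
$\St$, an initial state $s^0$, and a labelling
$\lambda\colon\St\to2^{\AP}$. At a state $s$, player $i$ has a non-empty set
$\Ac_i(s)\subseteq\Ac$ of \emph{feasible} actions. A \emph{direction}
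$d=(d(1),\dots,d(n))$ is \emph{legal} at $s$ if $d(i)\in\Ac_i(s)$ for all
$i$, and it then leads to the state $\delta(s,d)$. The sets $\Ac$ and $\St$
may have any cardinality.

A \emph{computation} is a finite or infinite sequence $d_0d_1\cdots$ of
directions that can be played legally from $s^0$. Its \emph{run} is the
sequence of states visited, starting with $s^0$, and its \emph{trace} is the
sequence of their labels. We write $T$ for the set of finite computations.
For $h\in T$, let $s_M(h)$ be the last state of its run, and let
$\Ac_i(h)=\Ac_i(s_M(h))$.

\subsection*{Bisimilarity}

Let $M$ and $M'$ have the same players, propositions, and actions. Since
transitions are deterministic, a \emph{bisimulation} is a relation between
their states under which related states have the same label, the same legal
directions, and related successors for each legal direction. We write
$s\sim t$ if some bisimulation relates $s$ to $t$, and $M\sim M'$ if this
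holds for the initial states. Identities, inverses, and composites of
bisimulations are bisimulations, so $\sim$ is an equivalence relation.
Bisimilar states give each player the same feasible actions, because a
non-empty product determines its factors.

\begin{lem}\label{lem:same}
If $M\sim M'$, then $M$ and $M'$ have the same computations, and
$s_M(h)\sim s_{M'}(h)$ for all $h\in T$. In particular, the sets $\Ac_i(h)$
and the trace of each computation are the same in both structures.
\end{lem}

\begin{proof}
We use induction on length, starting from the initial states. If $h$ is a
computation of both structures and $s_M(h)\sim s_{M'}(h)$, then the same
directions $d$ are legal after $h$ in both, and $s_M(hd)\sim s_{M'}(hd)$ for
each of them.
\end{proof}

\subsection*{Views}

We call an equivalence relation $\approx$ on $T$ a \emph{view} if
$h\approx h'$ implies that
\begin{enumerate}
\item[(V1)] $|h|=|h'|$, and $h|_k\approx h'|_k$ for all $k\le|h|$; and
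\item[(V2)] $\Ac_i(h)=\Ac_i(h')$ for all $i$, and $hd\approx h'd$ for every
direction $d$ legal after $h$.
\end{enumerate}
For infinite computations, $\kappa\approx\kappa'$ means that
$\kappa|_k\approx\kappa'|_k$ for all $k$.

Equality is a view. Given $M\sim M'$, we also use the following relations
on~$T$:
\begin{itemize}
\item $h\equiv_M h'$ if $h$ and $h'$ have the same run in $M$, and similarly
for $\equiv_{M'}$;
\item $\equiv_K$ is the equivalence relation generated by $\equiv_M$ and
$\equiv_{M'}$;
\item $h\equiv_B h'$ if the runs of $h$ and $h'$ in $M$ are \emph{statewise
bisimilar}, that is, $|h|=|h'|$ and $s_M(h|_k)\sim s_M(h'|_k)$ for all
$k\le|h|$.
\end{itemize}

\begin{lem}\label{lem:views}
The relations $\equiv_M$, $\equiv_{M'}$, $\equiv_K$, and $\equiv_B$ are
views. The relation $\equiv_B$ is unchanged if $M$ is replaced by $M'$, and it
contains $\equiv_K$.
\end{lem}

\begin{proof}
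For $\equiv_M$, $\equiv_{M'}$, and $\equiv_B$, condition (V1) is immediate.
Condition (V2) holds because equal (bisimilar) states have the same feasible
actions and equal (bisimilar) successors. If $h\equiv_K h'$, then $h$ and
$h'$ are joined by a finite chain of $\equiv_M$- and $\equiv_{M'}$-steps. All
members of the chain have the same length and the same feasible actions.
Cutting them all to length $k$, or appending $d$ to them all, gives another
such chain. So $\equiv_K$ is a view. Finally, Lemma~\ref{lem:same} shows that
$M$ and $M'$ define the same relation $\equiv_B$. It therefore contains both
$\equiv_M$ and $\equiv_{M'}$, and hence $\equiv_K$.
\end{proof}

\section{Games on Concurrent Game Structures}\label{sec:games}

Views let us treat the different kinds of strategies and goals together.

\subsection*{Strategies and Strategy Profiles}

A \emph{(computation-based) strategy} for player $i$ is a function $f_i$ on
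$T$ with $f_i(h)\in\Ac_i(h)$. A computation $x=d_0d_1\cdots$ \emph{follows}
$f_i$ if $d_k(i)=f_i(x|_k)$ for all $k<|x|$. For a \emph{profile}
$f=(f_1,\dots,f_n)$, exactly one infinite computation follows every $f_i$.
This is the \emph{outcome} $\kappa(f)$.

A strategy is \emph{$\approx$-invariant} if it is constant on each class of
$\approx$, and a profile is $\approx$-invariant if all its members are. Every
finite run comes from some $h\in T$, so a function of finite runs is the same
thing as a function on $T$ that is constant on the classes of $\equiv_M$. We
therefore identify the \emph{run-based} strategies of $M$ with the
$\equiv_M$-invariant ones, which are called run-invariant in~\cite{GHPW19}.
Likewise, a strategy is \emph{bisimulation-invariant} if it is
$\equiv_B$-invariant, and \emph{trace-based} if its value at $h$ depends only
on the trace of~$h$.

\subsection*{Preferences and Goals}

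The \emph{goal} of player $i$ is an arbitrary set $\Gamma_i$ of infinite
computations. It is \emph{$\approx$-closed} if $\kappa\in\Gamma_i$ and
$\kappa\approx\kappa'$ imply $\kappa'\in\Gamma_i$. It is \emph{run-based in
$M$} if membership depends only on the run in $M$, which is to say that it is
$\equiv_M$-closed. It is \emph{$K_{M,M'}$-closed} if it is $\equiv_K$-closed,
and \emph{trace-based} if membership depends only on the trace. Since
bisimilar states have the same label, Lemma~\ref{lem:views} gives
\[
\text{trace-based}\ \Longrightarrow\ \text{$\equiv_B$-closed}
\ \Longrightarrow\ \text{$K_{M,M'}$-closed}
\ \Longrightarrow\ \text{run-based in $M$ and in $M'$.}
\]

\subsection*{Games and Nash Equilibrium}

A \emph{game} is a tuple $G=(M,\Gamma_1,\dots,\Gamma_n)$. Write
$(f_{-j},g_j)$ for the profile $f$ with $f_j$ replaced by $g_j$. The strategy
$g_j$ is a \emph{profitable deviation} from $f$ if $\kappa(f)\notin\Gamma_j$
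and $\kappa(f_{-j},g_j)\in\Gamma_j$. A \emph{run-based equilibrium} is a
profile of run-based strategies from which no player has a profitable
run-based deviation. Equilibria for the other kinds of strategy are defined
in the same way. An equilibrium \emph{sustains} its outcome.

The restriction on the deviating player has no effect, as the next lemma
shows (compare \cite[Theorem~3.5 and Lemma~5.2]{GHPW19}).

\begin{lem}\label{lem:deviation}
Let $\approx$ be a view and $f$ a $\approx$-invariant profile. Then $f$ is an
equilibrium in $\approx$-invariant strategies if and only if, for every
player $j$,
\begin{equation}
\text{if $\kappa(f)\notin\Gamma_j$, then no member of $\Gamma_j$ follows all
the $f_i$ with $i\ne j$.}\tag{$*$}
\end{equation}
\end{lem}

\begin{proof}
The outcome of any deviation by $j$ follows all the $f_i$ with $i\neq j$, so
$(*)$ is sufficient. Conversely, suppose that $\kappa(f)\notin\Gamma_j$ and
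that $\mu=d_0d_1\cdots\in\Gamma_j$ follows all these $f_i$. Put
$g_j(h)=d_{|h|}(j)$ if this action is in $\Ac_j(h)$, and $g_j(h)=f_j(h)$
otherwise. As $|h|$, $\Ac_j(h)$, and $f_j(h)$ depend only on the class of
$h$, the strategy $g_j$ is $\approx$-invariant. As $\mu$ follows $g_j$, we
have $\kappa(f_{-j},g_j)=\mu$, so $g_j$ is profitable.
\end{proof}

We call a profile \emph{stable} if it satisfies $(*)$ for every $j$.
Stability refers neither to a view nor to states. By Lemma~\ref{lem:same}, it
means the same in any two games with bisimilar structures and equal goals.

\section{Invariance and its Failure under Bisimilarity}

Before turning to the main theorem, we settle the cases in which invariance
is either immediate or false. The three statements in this section are
from~\cite{GHPW19}, and the proof of the main theorem does not use them.

\subsection*{Strategies that Ignore the Choice of Structure}

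\begin{thm}[{\cite[Theorems~4.1, 4.3, and~4.8]{GHPW19}}]\label{thm:easy}
Two games with bisimilar structures and equal goals have the same
computation-based equilibria, the same trace-based equilibria, and the same
bisimulation-invariant equilibria.
\end{thm}

\begin{proof}
These notions are defined from the goals, the set $T$, the sets $\Ac_i(h)$,
the traces of computations, and $\equiv_B$. By Lemmas~\ref{lem:same}
and~\ref{lem:views}, the two games agree on all of these.
\end{proof}

\subsection*{Run-based Strategies}

\begin{thm}[{\cite[Theorem~4.5]{GHPW19}}]\label{thm:three}
There are two three-player games, with bisimilar structures and equal
trace-based goals, of which exactly one has a run-based equilibrium.
\end{thm}

\begin{proof}
Take the games of Section~\ref{sec:example}. Relating $u_0$ and $u_1$ to $u$,
and each other state to its namesake, gives a bisimulation.

In $M_0$, let everybody always play $0$, except that player~$3$ plays $1$
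at~$u_1$. The outcome reaches $w_3$. Player~$1$ can change the run only by
moving to $u_1$, which leads to $w_2$. Player~$2$ can change it only by moving
to $u_0$, which leads to $w_1$. So this is a run-based equilibrium.

In $M_1$, let $f$ be any run-based profile. If the first three bits have an
odd sum, player~$3$ profits by flipping hers. If the sum is even, let $z$ be
the bit that $f_3$ plays after the run $s,u$. Then player $1+z$ profits by
flipping his first bit.
\end{proof}

The same holds for more than three players, by adding players who have one
action and an empty goal. With two players, invariance fails if the goals are
unrestricted.

\begin{thm}[{\cite[Theorem~5.1]{GHPW19}}]\label{thm:twoneg}
There are two two-player games, with bisimilar structures and equal goals, of
which exactly one has a run-based equilibrium.
\end{thm}

\begin{proof}
Each player chooses a bit in every round. Player~$2$ wants her second bit to
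equal the first bit of player~$1$, who wants the opposite. Let $M$ have the
states $\{0,1\}^2$, initial state $(0,0)$, and $\delta(s,d)=d$. Let $M'$ have
a single state. All labels are empty, so $M\sim M'$. In $M$, player~$2$ can
copy the bit, and this strategy forms an equilibrium with any strategy of
player~$1$. In $M'$, a run-based strategy is a fixed sequence of bits, and
whoever loses profits by flipping one of them.
\end{proof}

\section{Two-Player Games}\label{sec:two}

\subsection*{Thin Sets}

Fix a view $\approx$. Call a set $S\subseteq T$ \emph{thin for} a strategy
$f_i$ if it is closed under prefixes, all its members follow $f_i$, and no
two distinct members are $\approx$-equivalent.

\begin{lem}\label{lem:thin}
Let $S$ be a maximal thin set for $f_i$, and let $g_i$ be a
$\approx$-invariant strategy that agrees with $f_i$ on $S$. Then every
infinite computation that follows $g_i$ is $\approx$-equivalent to one that
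follows~$f_i$.
\end{lem}

\begin{proof}
Let $\mu=d_0d_1\cdots$ follow $g_i$. We claim that each $\mu|_k$ is
equivalent to some $h_k\in S$, which is then unique. Take $h_0=\epsilon$.
Given $h_k$, we have $\mu|_{k+1}\approx h_kd_k$ by (V2), and $h_kd_k$ follows
$f_i$ because
\[
d_k(i)=g_i(\mu|_k)=g_i(h_k)=f_i(h_k).
\]
So $h_kd_k$ is equivalent to a member $h_{k+1}$ of $S$, since otherwise it
could be added to $S$. This proves the claim.

Now $h_{k+1}|_k$ lies in $S$ and is equivalent to $\mu|_k$ by (V1), so it
equals $h_k$. Hence the $h_k$ are the prefixes of one infinite computation,
which follows $f_i$ and is equivalent to $\mu$.
\end{proof}

\begin{thm}\label{thm:uniform}
In a two-player game with $\approx$-closed goals, for every stable profile
$f$ there is a stable $\approx$-invariant profile $g$ with
$\kappa(g)=\kappa(f)$.
\end{thm}

\begin{proof}
For $i=1,2$, the finite prefixes of $\kappa(f)$ form a thin set for $f_i$,
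since they have different lengths. The union of a chain of thin sets is thin,
so by Zorn's lemma this set extends to a maximal thin set $S_i$. Let $g_i$ be
any $\approx$-invariant strategy that agrees with $f_i$ on $S_i$. One exists
because $S_i$ meets each class at most once and $\Ac_i$ is constant on each
class.

The prefixes of $\kappa(f)$ lie in $S_1$ and $S_2$, so $\kappa(f)$ follows
$g_1$ and $g_2$. Thus $\kappa(g)=\kappa(f)$. Let $\{i,j\}=\{1,2\}$. If some
member of $\Gamma_j$ follows $g_i$, then by Lemma~\ref{lem:thin} and
closedness some member of $\Gamma_j$ follows $f_i$. Hence $(*)$ passes from
$f$ to $g$.
\end{proof}

\subsection*{Run-based and Trace-based Preferences}

The main theorem now follows by choosing the view. Parts (1) and (2) below
give Theorems~5.9 and~5.12 of~\cite{GHPW19}, and the last sentence gives
Corollary~5.10 there.\footnote{As printed, those two theorems ask only that
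$f$ be a run-invariant profile. Their proofs use that $f$ is an equilibrium,
and this is needed, since some games have no equilibrium. The particular
profile $f^K$ named in their conclusions is covered by Remark~\ref{rem:fK}.}

\begin{thm}\label{thm:main}
Let $G=(M,\Gamma_1,\Gamma_2)$ and $G'=(M',\Gamma_1,\Gamma_2)$ be two-player
games with $M\sim M'$, and let $f$ be a run-based equilibrium of $G$.
\begin{enumerate}
\item If the goals are $K_{M,M'}$-closed, then some $\equiv_K$-invariant
profile $g$ is a run-based equilibrium of both $G$ and $G'$.
\item If the goals are trace-based, then some bisimulation-invariant profile
$g$, which does not depend on $M'$, is a run-based equilibrium of both $G$
and $G'$.
\item If the goals are run-based in $M'$, then $G'$ has a run-based
equilibrium $g$.
\end{enumerate}
In each case $g$ can be chosen with $\kappa(g)=\kappa(f)$, so that the run
of $f$ in $M$ and the run of $g$ in $M'$ are statewise bisimilar.
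\end{thm}

\begin{proof}
By Lemma~\ref{lem:deviation}, $f$ is stable. Apply Theorem~\ref{thm:uniform}
with the view $\equiv_K$, $\equiv_B$, or $\equiv_{M'}$, respectively, to get a
stable invariant profile $g$ with $\kappa(g)=\kappa(f)$. All three views
contain $\equiv_{M'}$, and the first two contain $\equiv_M$. So $g$ is
run-based in $M'$, and in the first two cases also in $M$. By
Lemma~\ref{lem:deviation} it is a run-based equilibrium of the corresponding
games. The statement about runs follows from Lemma~\ref{lem:same}.
\end{proof}

Applying part (3) in both directions removes the closure condition from the
preservation of equilibrium computations.

\begin{cor}\label{cor:runbased}
If two two-player games have bisimilar structures and equal goals, and the
goals are run-based in both structures, then their run-based equilibria
sustain the same computations. In particular, one has a run-based equilibrium
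if and only if the other does.\qed
\end{cor}

\begin{table}[ht]
\small\centering
\begin{tabular}{lcccl}
\toprule
& \multicolumn{3}{c}{Goals} & \\
Strategies & arbitrary & run-based & trace-based & \\
\midrule
computation-based & $+$ & $+$ & $+$ & Th.~\ref{thm:easy}\\
trace-based & $+$ & $+$ & $+$ & Th.~\ref{thm:easy}\\
bisimulation-invariant & $+$ & $+$ & $+$ & Th.~\ref{thm:easy}\\
run-based, $n\ge3$ & $-$ & $-$ & $-$ & Th.~\ref{thm:three}\\
run-based, $n=2$ & $-$ & $+$ & $+$ & Ths.~\ref{thm:twoneg}, \ref{thm:main}\\
\bottomrule
\end{tabular}
\medskip
\caption{A $+$ means that equilibrium computations are preserved under
bisimilarity, and a $-$ that even the existence of an equilibrium is not.
Run-based goals are run-based in both structures, but need not be
$K_{M,M'}$-closed.}
\label{tab:summary}
\end{table}

\subsection*{Comparison with the Original Statement}

The proof is complete. We add two observations, which show that nothing in
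the original statement has been lost and that Corollary~\ref{cor:runbased}
covers new cases.

\begin{rem}\label{rem:fK}
The theorems of~\cite{GHPW19} name a specific witness $f^K$. It has the form
$f^K_i=f_i\circ r_i$, where $r_i(\epsilon)=\epsilon$ and $r_i(hd)=r_i(h)e$
for a direction $e$ with $r_i(h)e\equiv_K hd$. Priority goes to the direction
that $f$ prescribes at $r_i(h)$, and then to directions with
$e(i)=f_i(r_i(h))$. Remaining ties are broken by fixed well-orderings of the
actions.

This is one of the profiles $g$ allowed in the proof of
Theorem~\ref{thm:uniform}, for the view $\equiv_K$. Indeed, induction on
length with (V1) and (V2) shows that $e=d$ is always a candidate, that
$r_i(h)$ belongs to the class of $h$ and depends only on that class, and that
$r_i$ fixes the prefixes of $\kappa(f)$. So the values of $r_i$ that follow
$f_i$ form a thin set $S_i$ containing those prefixes, and $r_i$ is the
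identity on $S_i$. If $h\in S_i$ and $hd$ follows $f_i$, the priority rule
puts $r_i(hd)$ in $S_i$, so the class of $hd$ already meets $S_i$. Hence
$S_i$ is maximal. Finally, $f_i^K$ is $\equiv_K$-invariant and agrees with
$f_i$ on $S_i$.
\end{rem}

\begin{exa}
A goal can be run-based in two finite bisimilar structures without being
$K_{M,M'}$-closed. Let player~$1$ choose bits $x_0,x_1,\dots$, let player~$2$
have a single action, and let all labels be empty. The state after round $k$
is $(k\bmod 2,o_k)$ with $o_k\in\{0,1,?\}$, and the initial state is $(1,1)$,
so that $o_{-1}=1$. In $M$, put $o_k={?}$ if $k$ is even and $o_{k-1}=1$, and
put $o_k=x_k$ otherwise. Define $M'$ in the same way with ``odd'' for
``even''. Then $M\sim M'$.

Let $\Gamma_1$ consist of the sequences with finitely many $1$s. Two
sequences with the same run in either structure can differ only at position
$0$ or immediately after a common $1$. So $\Gamma_1$ is run-based in both. On
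the other hand, for $k<m$ the words $1^k0^{m-k}$ and $1^{k+1}0^{m-k-1}$ have
the same run in $M$ if $k$ is even, and in $M'$ if $k$ is odd. Hence
$0^m\equiv_K1^m$ for all $m$, although $0^\omega\in\Gamma_1$ and
$1^\omega\notin\Gamma_1$.
\end{exa}

\section{Concluding Remarks and Related Work}\label{sec:conc}

Bisimilar structures have one and the same tree of computations, and differ
only in how much of a computation their states reveal. With two players,
information that is irrelevant to the goals, in the sense of a view, can be
withheld without losing an equilibrium computation. The number of players
matters only in the last step of Theorem~\ref{thm:uniform}. With three
players, a deviation follows two of the new strategies.
Lemma~\ref{lem:thin} supplies an equivalent computation for each of the two
old strategies, but not one that follows both, and Theorem~\ref{thm:three}
shows that this gap cannot be closed.

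\subsection*{The Original Proof}

The model, the relation $\equiv_K$, and the reduction of equilibria to
punishing strategies come from~\cite{GHPW19}, which extends the conference
paper~\cite{GHPW17}. So does the idea of letting each player act on a
representative of the current computation. Our contribution is to describe
the representatives by a maximality property instead of constructing them.
The priority rules and the explicit translation of deviations then disappear,
and Lemma~\ref{lem:thin} and Theorem~\ref{thm:uniform} take the place of
Lemmas~5.6--5.8 and~5.11 of that paper. Zorn's lemma plays the part that the
well-ordering of the actions plays there. For finitely many actions it can be
avoided, by scanning $T$ in order of length and adding each computation that
leaves the set thin. We have not revisited the results of~\cite{GHPW19} on
Boolean games, nondeterminism, and Strategy Logic.

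\subsection*{Uniform Strategies and Trees of Representatives}

Le~Roux~\cite{LR19} considers concurrent two-player win/lose games with an
equivalence relation on histories, and gives conditions under which a winning
strategy can be replaced by one that acts alike on equivalent histories. The
zero-sum consequence of Lemma~\ref{lem:thin} is a result of this kind, and we
do not claim it, or conditions such as (V1) and (V2), as new. For equilibria
the two new strategies must also reproduce a prescribed outcome, which thin
sets achieve by containing it from the start. Taking a maximal subtree that
maps injectively to a quotient is a classical device in group theory, where it
yields Schreier transversals and trees of
representatives~\cite[Chapter~I, \S3]{Ser80}.

\subsection*{Observing Actions versus Observing States}

Bouyer, Brenguier, Markey, and Ummels~\cite{BBMU15} point out that a player
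who sees only states may notice a deviation without knowing who made it.
Their suspect game keeps track of the candidates, and Bouyer~\cite{Bou17}
develops a related construction for games with a public signal. The same
phenomenon drives the counter-example of~\cite{GHPW19}. Our version keeps its
idea, but lets player~$3$ take part in the first move. This makes the second
round a plain choice between two sinks, and two actions per player suffice.

\end{document}
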